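# A short proof of the Cont–Lu approximation theorem for martingale representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cont and Lu proved that, for a functional of a path-dependent SDE, the vertical derivative of the weak Euler scheme converges to the integrand in the martingale representation. The rate is $\sqrt{(1+\log n)/n}$ when the functional is Lipschitz. We give a short proof under the same hypotheses, without functional Itô calculus. The integrand is identified by one covariance computation for the Brownian bridge. The rate follows from one Gronwall lemma and one supermartingale. The estimate is uniform in time, and its constant does not depend on the dimension. An example shows that the logarithm is necessary.

## 1. The theorem

Let $W$ be a $d$-dimensional Brownian motion on $[0,T]$ with completed natural filtration $(\mathcal F_t)$. Every $H\in L^2(\mathcal F_T)$ can be written as
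$$H=\mathbb EH+\int_0^T\psi\cdot dW$$
for a unique predictable $\psi\in L^2(dt\otimes\mathbb P)$. We call $\psi$ the *integrand of $H$*.

For a path $x\in D=D([0,T],\mathbb R^d)$, write $x_t=x(t\wedge\cdot)$ and $\|x\|_\infty=\sup_t|x(t)|$. Matrices carry the Frobenius norm. We write $\|\cdot\|_q$ for the $L^q(\mathbb P)$ norm, and $\|U\|_q=(\mathbb E\|U\|_\infty^q)^{1/q}$ for a random path $U$. Throughout, $2\le q<\infty$.

**The equation.** Let $b$ and $\sigma$ be defined on $[0,T]\times D$, with values in $\mathbb R^d$ and $\mathbb R^{d\times d}$, and assume
$$|b(t,x)-b(s,y)|+|\sigma(t,x)-\sigma(s,y)|\le K\big(\|x_t-y_s\|_\infty+\sqrt{|t-s|}\big).\tag{1}$$
Enlarge $K$ so that $|b(0,0)|+|\sigma(0,0)|\le K$. Then
$$|b(t,x)|+|\sigma(t,x)|\le K\big(1+\sqrt T+\|x_t\|_\infty\big).\tag{2}$$
Let $X$ be the unique continuous adapted solution [10, Theorem IX.2.1] of
$$dX(t)=b(t,X)\,dt+\sigma(t,X)\,dW(t),\qquad X(0)=x_0.$$
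Let $g:(D,\|\cdot\|_\infty)\to\mathbb R$ be continuous with polynomial growth. Then $g(X)\in L^2$ by (7) below. Let $\phi$ be its integrand. In the notation of [1, 2], $\phi=\nabla_WY$, where $Y(t)=\mathbb E[g(X)\mid\mathcal F_t]$.

**The approximation.** Put $\delta=T/n$ and $t_k=k\delta$. For $\omega\in D$, let $\Delta_k\omega=\omega(t_k-)-\omega(t_{k-1}-)$, with $\omega(0-)=\omega(0)$. The Euler path $x=\mathcal E_n(\omega)$ is constant on each $[t_k,t_{k+1})$ and satisfies
$$x(0)=x_0,\qquad x(t_{k+1})=x(t_k)+b(t_k,x)\,\delta+\sigma(t_k,x)\,\Delta_{k+1}\omega.$$
Set $X^n=\mathcal E_n(W)$. The weak Euler functional is
$$F_n(s,\omega)=\mathbb E\,g\big(\mathcal E_n(\omega_s+W-W_s)\big).$$
Its *vertical derivatives* are the derivatives at $z=0$ of $z\mapsto F_n(s,\omega_s+z\mathbf 1_{[s,T]})$. The first is denoted $\nabla_\omega F_n$. Its *horizontal derivative*, for $s<T$, is the right derivative at $r=s$ of $r\mapsto F_n(r,\omega_s)$. Define
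$$Z_n(s)=\nabla_\omega F_n(s,W_s),\qquad e_n=\sup_{t\le T}\Big|\int_t^T(\phi-Z_n)\cdot dW\Big|,\qquad \varepsilon_n=\sqrt{\frac{1+\log n}{n}}.$$

**Theorem.**

**(a)** *$F_n$ is horizontally differentiable and infinitely vertically differentiable. The process $Z_n$ is the integrand of $g(X^n)$, and*
$$Z_n(s)=\mathbb E\Big[g(X^n)\,\frac{W(t_{k+1})-W(s)}{t_{k+1}-s}\,\Big|\,\mathcal F_s\Big],\qquad t_k<s<t_{k+1}.\tag{3}$$

**(b)** *$e_n\to0$ almost surely and in every $L^q$.*

**(c)** *If $g$ is $L$-Lipschitz, then*
$$\|e_n\|_q\le C(q,T,K,|x_0|)\,L\,\varepsilon_n,$$
*and $n^\theta e_n\to0$ almost surely for every $\theta<1/2$.*

## 2. Previous work and what is new

The theorem is due to Cont and Lu [1], who state the error for fixed $t$. Their rate theorem, Theorem 5.1, is (c) with $q=2p$. Part (a) contains their Theorem 4.1 and Corollary 4.1. Part (b) contains their Proposition 5.1 and Corollary 5.1. Theirs is the only proof of the whole result that I know of.

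The longest part of that proof identifies $Z_n$ as the integrand of $g(X^n)$. It computes the horizontal and second vertical derivatives of $F_n$, checks several kinds of continuity and boundedness on path space, and applies a localized version of the functional Itô formula [2]. A functional Itô formula requiring less smoothness has since been proved [3], but it too has hypotheses on path space that must be checked.

The other part is the strong error of the Euler scheme. The rate $\varepsilon_n$ is classical for Markovian equations (see [8]). Fischer and Nappo [6] obtained the rate for delay equations from moment bounds on the modulus of continuity of Itô processes, which they derive from the Brownian case.

The contribution here is a simpler proof of both parts.

1. **Identification of the integrand.** An integrand is a limit of conditional covariances with Brownian difference quotients. For a function of the grid values of $W$, these covariances do not depend on the length of the increment, as long as it stays in one grid cell. So the limit equals the value at the end of the cell, which is (3). This observation, Lemma 1, replaces Lemma 3.1, Theorem 4.2 and the functional Itô formula in [1]. It uses no form of Itô's formula, no heat equation and no estimate near the grid points.

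2. **The strong error.** One lemma gives both the moments of $X$ and the stability of the scheme. The logarithm comes from a union bound over $n$ supermartingales. We need no a priori moment bounds for the scheme uniform in $n$, and no imported result on moduli of continuity or maxima.

Several ingredients are known. Differentiating the Gaussian density is the likelihood ratio method, used in the same way in [1]. Recovering integrands from conditional covariances is the idea of Di Nunno's non-anticipating derivative [5]. Controlling the Euler error through a modulus of continuity is as in [6]. The use of $\cosh|x|$ for dimension-free martingale bounds is taken from Pinelis [9].

**Tools.** We use Itô's formula and isometry, Doob's maximal inequalities, Gronwall's lemma, and two further standard facts.

- *Burkholder–Davis–Gundy (BDG).* We have $\mathbb E\sup_{s\le t}|\int_0^s\beta\,dW|^q\le c_q\,\mathbb E(\int_0^t|\beta|^2du)^{q/2}$, with $c_q$ depending only on $q$ [7].
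- *Lebesgue differentiation.* If $\psi$ is a Bochner integrable function from $[0,T]$ to a Hilbert space, then $(r-s)^{-1}\int_s^r\psi(u)\,du\to\psi(s)$ in norm as $r\downarrow s$, for almost every $s$ [4, Chapter II].

Below, $C$ denotes constants that depend only on $q,T,K,|x_0|$.

## 3. The integrand of the Euler scheme

**Lemma 1.** *Let $H\in L^2$ be a function of $W(t_1),\dots,W(t_n)$, with integrand $\psi$. For almost every $s\in(t_k,t_{k+1})$,*
$$\psi(s)=\mathbb E\Big[H\,\frac{W(t_{k+1})-W(s)}{t_{k+1}-s}\,\Big|\,\mathcal F_s\Big]\quad\text{a.s.}$$

*Proof.* Write $\tau=t_{k+1}$, and let $V_r=(W(r)-W(s))/(r-s)$ for $s<r\le\tau$. The covariance matrix of $V_r$ with $W(u)$ is zero if $u\le s$ and is the identity if $u\ge\tau$. In neither case does it depend on $r$. Hence the centred Gaussian vector $V_\tau-V_r$ is independent of $(W(u))_{u\notin(s,\tau)}$, and therefore of $\mathcal F_s\vee\sigma(H)$. This gives the first equality in
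$$\mathbb E[HV_\tau\mid\mathcal F_s]=\mathbb E[HV_r\mid\mathcal F_s]=\mathbb E\Big[\frac1{r-s}\int_s^r\psi(u)\,du\,\Big|\,\mathcal F_s\Big].$$
The second is the Itô isometry, applied to $H-\mathbb EH$ and $\mathbf 1_A(W(r)-W(s))$ for $A\in\mathcal F_s$.

Let $r\downarrow s$. By Lebesgue differentiation in $L^2(\mathbb P;\mathbb R^d)$, the right side tends to $\psi(s)$ for almost every $s$. ∎

**Proof of (a).** We can write $g(\mathcal E_n(\omega))=h(\Delta_1\omega,\dots,\Delta_n\omega)$, where $h$ is continuous with polynomial growth. Indeed, each Euler step is continuous by (1), and by (2) it satisfies
$$1+\|x_{t_{k+1}}\|_\infty\le C\,(1+\|x_{t_k}\|_\infty)(1+|\Delta_{k+1}\omega|).$$

Let $t_k\le s<\tau=t_{k+1}$, and set
$$a=\omega(s)-\omega(t_k-),\qquad f(y)=\mathbb E\,h(\Delta_1\omega,\dots,\Delta_k\omega,\,y,\,\Delta_{k+2}W,\dots,\Delta_nW).$$
The $(k+1)$-th increment of $\omega_s+W-W_s$ is $a+W(\tau)-W(s)$. So, with $\gamma_v$ the density of $N(0,v\,\mathrm{Id})$,
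$$F_n(s,\omega)=\int_{\mathbb R^d}f(y)\,\gamma_{\tau-s}(y-a)\,dy.\tag{4}$$
Since $f$ has polynomial growth, the right side is smooth in $(s,a)\in(-\infty,\tau)\times\mathbb R^d$ and can be differentiated under the integral.

A small horizontal extension changes only $s$ in (4). For $s>0$, a vertical perturbation changes only $a$, to $a+z$. At $s=0$ and $s=T$, a vertical perturbation changes none of the increments, so the vertical derivatives vanish there. This proves the differentiability claims.

For $t_k<s<\tau$, differentiating (4) in $a$ gives
$$\begin{aligned}\nabla_\omega F_n(s,\omega)&=\int f(y)\,\frac{y-a}{\tau-s}\,\gamma_{\tau-s}(y-a)\,dy\\&=\mathbb E\Big[g\big(\mathcal E_n(\omega_s+W-W_s)\big)\,\frac{W(\tau)-W(s)}{\tau-s}\Big].\end{aligned}\tag{5}$$
As $W-W_s$ is independent of $\mathcal F_s$, this yields (3). By (5), $Z_n$ is adapted and continuous on each open cell, so it is predictable. By Lemma 1, it equals the integrand of $g(X^n)$ almost everywhere for $dt\otimes\mathbb P$. In particular it is square integrable. ∎

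## 4. The strong error

**Lemma 2.** *Let $I(t)=\int_0^t\alpha\,du+\int_0^t\beta\,dW$ be an Itô process. Suppose that, for some random variable $R\ge0$ in $L^q$,*
$$|\alpha(t)|+|\beta(t)|\le K\big(R+\|I_t\|_\infty\big),\qquad t\le T.\tag{6}$$
*Then $\|I\|_q\le C\|R\|_q$.*

Note that $R$ may depend on the whole Brownian path.

*Proof.* Let $\rho=T\wedge\inf\{t:|I(t)|\ge m\}$ and $v(t)=\mathbb E\|I_{t\wedge\rho}\|_\infty^q\le m^q$. By BDG, Hölder's inequality and (6),
$$v(t)\le C\,\mathbb E\int_0^{t\wedge\rho}(|\alpha|+|\beta|)^q\,du\le C\int_0^t\big(\mathbb ER^q+v(u)\big)\,du.$$
Apply Gronwall's lemma and let $m\to\infty$. ∎

Put $S=\sup_t\big(|b(t,X)|+|\sigma(t,X)|\big)$. By (2), Lemma 2 applies to $I=X-x_0$ with $R=1+\sqrt T+|x_0|$. Thus, for every $q$,
$$\|X\|_q+\|S\|_q\le C.\tag{7}$$

Write $\underline t=\delta\lfloor t/\delta\rfloor$ and $O_n=\sup_t|X(t)-X(\underline t)|$.

**Lemma 3.** $\|O_n\|_q\le C\varepsilon_n$.

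*Proof.* The smooth function $c(x)=\cosh|x|$ satisfies $|\nabla c|\le c$. Its Hessian has eigenvalues $\cosh|x|$ and $\sinh|x|/|x|$, so $\nabla^2c\le c\,\mathrm{Id}$. For $\lambda>0$, Itô's formula therefore shows that
$$N_k(t)=c\big(\lambda(X(t)-X(t_k))\big)\exp\Big(-\int_{t_k}^t\big(\lambda|b(u,X)|+\tfrac12\lambda^2|\sigma(u,X)|^2\big)\,du\Big)$$
has nonpositive drift on $[t_k,t_{k+1}]$. Being positive, it is a supermartingale, and it starts at $1$.

Let $\xi=\log^+\big(n^{-1}\max_k\sup_tN_k(t)\big)$. The maximal inequality for positive supermartingales gives
$$\mathbb P(\xi>y)\le\sum_{k=0}^{n-1}\mathbb P\big(\sup_tN_k(t)>ne^y\big)\le e^{-y},\qquad y\ge0,$$
so $\|\xi\|_q\le C$. Since $e^{|x|}\le2c(x)$ and $N_k\le ne^\xi$, taking logarithms gives
$$\lambda O_n\le\log(2n)+\xi+\delta\big(\lambda S+\tfrac12\lambda^2S^2\big).$$
Choose $\lambda=n\varepsilon_n$. Then $\lambda\varepsilon_n=1+\log n$, $\delta\lambda=T\varepsilon_n$ and $\delta\le T\varepsilon_n$. Hence
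$$O_n\le\varepsilon_n\big(1+\xi+TS+\tfrac12TS^2\big).$$
Now use (7) with exponent $2q$. ∎

To compare $X$ with $X^n$, let $I$ be the Itô process with coefficients
$$\alpha(t)=b(t,X)-b(\underline t,X^n),\qquad\beta(t)=\sigma(t,X)-\sigma(\underline t,X^n).$$
Summing the Euler recursion gives $X(\underline t)-X^n(t)=I(\underline t)$. Hence
$$\|X_t-X^n_t\|_\infty\le O_n+\|I_t\|_\infty.$$
The stopped paths $X^n_{\underline t}$ and $X^n_t$ coincide, so (1) gives (6) with $R=\sqrt\delta+O_n$. Lemmas 2 and 3 now yield
$$\|X-X^n\|_q\le\|O_n\|_q+C\big\|\sqrt\delta+O_n\big\|_q\le C\varepsilon_n.\tag{8}$$

## 5. Proof of (b) and (c)

For $0\le\zeta\in L^q(\mathcal F_T)$, put $\zeta^*=\sup_t\mathbb E[\zeta\mid\mathcal F_t]$, using the continuous version of the martingale. The map $\zeta\mapsto\zeta^*$ is monotone, $\zeta\le\zeta^*$, and $\|\zeta^*\|_q\le2\|\zeta\|_q$ by Doob's inequality.

By (a), $\phi-Z_n$ is the integrand of $G_n=g(X)-g(X^n)$. Therefore
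$$e_n=\sup_t\big|G_n-\mathbb E[G_n\mid\mathcal F_t]\big|\le2|G_n|^*.\tag{9}$$

**Proof of (c).** By (8) and (9),
$$\|e_n\|_q\le4L\,\|X-X^n\|_q\le CL\varepsilon_n.$$
Given $\theta<1/2$, choose $q$ with $q(\frac12-\theta)>1$. Then $\mathbb E\sum_n(n^\theta e_n)^q<\infty$, so $n^\theta e_n\to0$ almost surely. ∎

**Proof of (b).** By (8), $\mathbb E\sum_n\|X-X^n\|_\infty^q<\infty$ for every $q>2$. So $X^n\to X$ uniformly almost surely and, with (7), $\sup_n\|X^n\|_\infty$ has all moments.

Since $g$ is continuous with polynomial growth, $\zeta_n=\sup_{m\ge n}|G_m|$ decreases to $0$ almost surely, and $\zeta_1$ has all moments. By dominated convergence, $\|\zeta_n^*\|_q\le2\|\zeta_n\|_q\to0$. The sequence $\zeta_n^*$ is decreasing, so it also tends to $0$ almost surely. Finally, $e_n\le2\zeta_n^*$ by (9). ∎

The proof of the theorem is complete.

## 6. Two remarks

Neither remark is needed for the proof. In both, take $d=1$, $x_0=0$, $b=0$ and $\sigma=1$, so that $X=W$.

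**The rate is sharp.** Let $J(x)=\sup_t|x(t)-x(t-)|$, and define the $2$-Lipschitz functional
$$g(x)=\max\big(-J(x),\,\min(x(T),J(x))\big).$$
Then $g(W)=0$, so $\phi=0$. The variable $g(X^n)$ is odd in $W$, hence centred. By (a),
$$\Big|\int_0^T(\phi-Z_n)\,dW\Big|=|g(X^n)|=\min\big(|W(T)|,\ \max_k|\Delta_kW|\big).$$
By the classical asymptotics for maxima of independent Gaussians, $\varepsilon_n^{-1}\max_k|\Delta_kW|\to\sqrt{2T}$ in probability. Fatou's lemma gives
$$\liminf_n\ \varepsilon_n^{-1}\Big\|\int_0^T(\phi-Z_n)\,dW\Big\|_q\ge\sqrt{2T}.$$
Replacing $\sigma=1$ by a constant $M>0$ multiplies this error by $M$. So the constant in (c) must depend on the size of the coefficients at the origin, which we included in $K$. This dependence is left implicit in [1].

**The regularity statement that we bypass.** Theorem 4.2 of [1] asserts that $F_n\in\mathbb C^{1,2}_{loc,r}$, in order to apply the functional Itô formula. We neither use nor claim it. With the definition given there, it would make $\nabla_\omega^2F_n(s,0)$ bounded above on $(0,T)$. But for $g(x)=|x(T)|$, formula (4) gives
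$$\nabla_\omega^2F_n(s,0)=\sqrt{\frac{2}{\pi(T-s)}},\qquad0<s<T.$$
That route therefore needs an extra step: stop before each grid point and pass to the limit. Lemma 1 avoids the issue.

## References

1. R. Cont and Y. Lu, *Weak approximation of martingale representations*, Stochastic Process. Appl. 126 (2016), 857–882. Statement numbers refer to arXiv:1501.00383, revision of September 2015.
2. R. Cont and D.-A. Fournié, *Functional Itô calculus and stochastic integral representation of martingales*, Ann. Probab. 41 (2013), 109–133.
3. B. Bouchard, G. Loeper and X. Tan, *A $\mathbb C^{0,1}$-functional Itô's formula and its applications in mathematical finance*, arXiv:2101.03759.
4. J. Diestel and J. J. Uhl, *Vector Measures*, American Mathematical Society, 1977.
5. G. Di Nunno, *Stochastic integral representations, stochastic derivatives and minimal variance hedging*, Stoch. Stoch. Rep. 73 (2002), 181–198.
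6. M. Fischer and G. Nappo, *On the moments of the modulus of continuity of Itô processes*, Stoch. Anal. Appl. 28 (2010), 103–122.
7. C. Marinelli and M. Röckner, *On the maximal inequalities of Burkholder, Davis and Gundy*, Expo. Math. 34 (2016), 1–26.
8. G. Pagès, *Numerical Probability*, Springer, 2018.
9. I. Pinelis, *Optimum bounds for the distributions of martingales in Banach spaces*, Ann. Probab. 22 (1994), 1679–1706.
10. D. Revuz and M. Yor, *Continuous Martingales and Brownian Motion*, 3rd ed., Springer, 1999.
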